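# Few models in the last cardinal of a complete sentence of $L_{\omega_1,\omega}$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

We show that, consistently, a complete sentence of $L_{\omega_1,\omega}$ has a model in $\aleph_2$, has no larger model, and has at most $\aleph_2$ models in $\aleph_2$. So the end of the existence spectrum need not be accompanied by non-structure in the last cardinal.

Hjorth [Hj02] proved that each $\aleph_\alpha$, $\alpha<\omega_1$, is the last cardinal in which some complete sentence has a model. Baldwin, Koerwien and Laskowski [BKL17] gave uniform examples for the $\aleph_n$. In the other direction, Shelah proved that having few models yields a larger one. In ZFC, a complete sentence with at least one but fewer than $2^{\aleph_1}$ models in $\aleph_1$ has a model in $\aleph_2$ [Sh87, §3]. Under instances of the weak GCH, having very few models in *each* of $\aleph_1,\dots,\aleph_n$ gives a model in $\aleph_{n+1}$, provided there is an uncountable model [Sh83]. This leaves open whether the number of models in the last cardinal alone must be maximal.

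**0.1 Definition.** Let $\varphi\in L_{\omega_1,\omega}$.

1) $\varphi$ is *complete* when it has a model and any two of its models are $L_{\infty,\omega}$-equivalent.

2) $I(\kappa,\varphi)$ is the number of models of $\varphi$ of cardinality $\kappa$, up to isomorphism.

3) $\varphi$ *characterizes* $\kappa$ when it has a model of cardinality $\kappa$ and no larger one.

4) A model of $\varphi$ is *maximal* when it is not a proper substructure of a model of $\varphi$.

**0.2 Question** (Baldwin and Souldatos [BaSo19], Open Question 4.1 and the question following it). Are there a complete sentence $\varphi$ and an uncountable $\kappa$ with $I(\kappa,\varphi)<2^\kappa$ such that

- (a) $\varphi$ has a maximal model of cardinality $\kappa$?
- (b) $\varphi$ characterizes $\kappa$?

**0.3 Theorem.** There is a complete sentence $\varphi\in L_{\omega_1,\omega}$ with the following properties.

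1) Every model of $\varphi$ has cardinality $\le\min\{\aleph_2,2^{\aleph_0}\}$, and every model of cardinality $\aleph_2$ is maximal.

2) If CH holds, then some cardinal preserving forcing makes $2^{\aleph_0}=\aleph_2$, leaves $2^\lambda$ unchanged for $\lambda\ge\aleph_1$, and forces
$$1\le I(\aleph_2,\varphi)\le\aleph_2 .$$

3) If CH holds, then another cardinal preserving forcing forces $I(\aleph_2,\varphi)=2^{\aleph_2}$.

*Proof.* See 4.5 for parts (1) and (2), and 5.1 for part (3). $\square_{0.3}$

**0.4 Conclusion.** If ZFC is consistent, then it is consistent that both parts of 0.2 have a positive answer with $\kappa=\aleph_2$, and that $2^{\aleph_n}=\aleph_{n+2}$ for all $n<\omega$.

*Proof.* Apply 0.3(2) over an Easton model of CH in which $2^{\aleph_n}=\aleph_{n+2}$ for $1\le n<\omega$. $\square_{0.4}$

By the first theorem of Shelah quoted above, $\aleph_2$ is the least possible cardinal in 0.2(b). By 0.4, the assumption on $\aleph_1$ cannot be dropped from the case $n=2$ of the second. The result is a consistency result, without large cardinals; we do not obtain an example in ZFC.

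Why should there be few models? The models of $\varphi$ will be subsets of a Cantor space, closed under one fixed Borel function $f$ which sends triples to finite sets. In a model, among any four points one lies in the $f$-image of the other three. By Kuratowski's theorem, a model of cardinality $\aleph_2$ is then generated by any $\aleph_2$ of its points. In our extension, $\aleph_2$ points of a given model are computed in the same way from disjoint pieces of the generic object. The symmetry of the forcing shows that *every* point computed in that way belongs to the model. So the way of computing, which is a countable object, determines the model.

For completeness of the sentence we need a model with $\aleph_2$ distinct reals which realizes only countably many types. So the coordinates of the Cantor space cannot be named, and $f$ has to commute with a large compact group. This is arranged in §1, and $\varphi$ is defined in §2. In §3 we force a model of cardinality $\aleph_2$, and in §4 we count the models. In §5 we show that the same sentence can have many models.

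Several ingredients come from earlier work.

- Bounding the size of a locally finite structure by forbidding free sets is from [LwSh93] and [BKL17].
- The use of unnamed coordinates in a complete sentence goes back to Malitz [Ma68].
- The finite levels in §1 adapt the valuation construction used for extending partial automorphisms [HoOt03], [HKN22].
- Representing a given structure by reals, using finite conditions, is in the spirit of [Sh99].
- Preparing a c.c.c. forcing by a $\sigma$-closed one is as in [BmSh87].
- The isomorphism of names method is due to Kunen [Kn68].

*Reading plans.* The model theory is in §1 and §2, where no forcing is used. A reader interested mainly in the counting can read 1.1–1.4, accept 2.4 and 2.5, and continue with §3 and §4.

**0.5 Notation.** 1) $g[X]$ is the image of $X$ under $g$.

2) Let $h:[A]^k\to[A]^{<\aleph_0}$. A set $B\subseteq A$ is *closed* when $h(t)\subseteq B$ for all $t\in[B]^k$. A set $Z\in[A]^{k+1}$ is *free* when $z\notin h(Z\setminus\{z\})$ for every $z\in Z$.

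3) In forcing, $q\le p$ means that $q$ is stronger. Borel sets and functions from the ground model are reinterpreted in extensions by their codes.

Apart from basic facts on forcing and infinitary logic, we quote only the following.

**0.6 Theorem** (Kuratowski [Kr51]). If $1\le k<\omega$, $|A|\ge\aleph_k$ and $h:[A]^k\to[A]^{<\aleph_0}$, then $h$ has a free set of size $k+1$.

## §1 The coding framework

We define the space $\mathbf K$, the function $f$ and the group $\Gamma$. Three points will jointly describe, at level $n+1$, the level $n$ of a finite set. The description is a sum of three terms, so any one of the three points can adjust it at will.

**1.1 Definition.** 1) We define finite sets $D_n$ by induction. Let $D_0=\{0,1,2\}$. Regard $\mathcal P(D_n)$ as a group under symmetric difference, written $+$. For $d\in D_n$ let $T_n(d)=\{s\in[D_n]^3:d\in s\}$, and put
$$D_{n+1}=\{(d,\chi): d\in D_n,\ \chi:T_n(d)\to\mathcal P(D_n)\}.$$
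Let $\mathrm{pr}(d,\chi)=d$.

2) A triple $t=\{(d_i,\chi_i):i<3\}\subseteq D_{n+1}$ is *transversal* when $s=\{d_0,d_1,d_2\}$ has three elements. In this case
$$F_n(t)=\chi_0(s)+\chi_1(s)+\chi_2(s)\subseteq D_n.$$

3) $\mathbf K=\{x\in\prod_nD_n:\mathrm{pr}(x(n+1))=x(n)\text{ for all }n\}$.

4) For $C\subseteq\mathbf K$ let $C(n)=\{x(n):x\in C\}$. We say $n$ *separates* $C$ when $x\mapsto x(n)$ is one-to-one on $C$. If $n$ separates $t\in[\mathbf K]^3$, we write $F_n(t)$ for $F_n(t(n+1))$.

5) A triple $t\in[\mathbf K]^3$ *converges* to a finite set $W\subseteq\mathbf K$ when $F_n(t)=W(n)$ for all large $n$. In this case $f(t)=W$. If $t$ does not converge, $f(t)=\emptyset$.

For subsets of $\mathbf K$, the words "closed" and "free" refer to $f$.

**1.2 Observation.** 1) The sequence $|D_n|$ is strictly increasing, and $\mathbf K$ is a compact metrizable space of cardinality $2^{\aleph_0}$.

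2) $f$ is well defined, and the relation "$w\in f(t)$" is Borel.

*Proof.* Part (1) is clear. If $W\ne W'$ are finite, then $W(n)\ne W'(n)$ once $n$ separates $W\cup W'$, so $f$ is well defined. The triple $t$ converges iff, for all large $n$, the map $\mathrm{pr}$ is a bijection from $F_{n+1}(t)$ onto $F_n(t)$. In that case $w\in f(t)$ iff $w(n)\in F_n(t)$ for all large $n$. $\square_{1.2}$

**1.3 Definition.** 1) A *skeleton* is a pair $(A,h)$ such that

- (a) $h:[A]^3\to[A]^{<\aleph_0}$;
- (b) every finite subset of $A$ is included in a finite closed set;
- (c) there is no free set of size $4$.

A skeleton $(B,h')$ *extends* $(A,h)$ when $A\subseteq B$ and $h\subseteq h'$. Then $A$ is closed in $B$.

2) Let $(u,h)$ be a finite skeleton and let $e:u\to D_n$ be one-to-one. A *lift* of $e$ is a map $e^+:u\to D_{n+1}$ such that $\mathrm{pr}\circ e^+=e$ and
$$F_n(e^+[t])=e[h(t)]\qquad\text{for every }t\in[u]^3 .$$

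**1.4 Claim.** Let $(u,h)$ and $e$ be as in 1.3(2), and let $v\subseteq u$ be closed.

1) Every lift of $e\restriction v$ extends to a lift $e^+$ of $e$. In particular, $e$ has a lift.

2) If $|D_n|>|u|$, then in part (1) there are at least $2^{|D_n|}$ choices for $e^+(a)$, independently for each $a\in u\setminus v$.

*Proof.* Write $e^+(a)=(e(a),\chi_a)$. The equation for $t$ involves only the three values $\chi_a(e[t])$, $a\in t$. As $e$ is one-to-one, different equations involve different values. If $t\subseteq v$, the equation already holds. Otherwise one of the three values is at our disposal, and we solve for it. This gives (1).

For (2), given $a\in u\setminus v$, choose $s\in T_n(e(a))$ with $s\nsubseteq e[u]$. The value $\chi_a(s)$ occurs in no equation. $\square_{1.4}$

**1.5 Definition.** $\Gamma$ is the set of sequences $\gamma=\langle g_n:n<\omega\rangle$ such that

- (a) $g_n$ is a permutation of $D_n$;
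- (b) $\mathrm{pr}\circ g_{n+1}=g_n\circ\mathrm{pr}$;
- (c) $F_n(g_{n+1}[t])=g_n[F_n(t)]$ for every transversal $t\subseteq D_{n+1}$.

This is a compact group. It acts continuously on $\mathbf K$, and the action preserves convergence and commutes with $f$.

**1.6 Observation.** Let $g$ be a permutation of $D_n$. For $\chi:T_n(d)\to\mathcal P(D_n)$ define $g\chi$ on $T_n(g(d))$ by $(g\chi)(g[s])=g[\chi(s)]$. Suppose the functions $c_d:T_n(d)\to\mathcal P(D_n)$, for $d\in D_n$, satisfy

$$\circledast\qquad\sum_{d\in s}c_d(s)=\emptyset\quad\text{for every }s\in[D_n]^3.$$

Then $g^+(d,\chi)=(g(d),\,g(\chi+c_d))$ is a permutation of $D_{n+1}$, and the pair $(g,g^+)$ satisfies clauses (b) and (c) of 1.5.

*Proof.* Only clause (c) needs a computation. With $t,s$ as in 1.1(2),
$$F_n(g^+[t])=\sum_{i<3}g[\chi_i(s)+c_{d_i}(s)]=g[F_n(t)]$$
by $\circledast$. $\square_{1.6}$

**1.7 Definition.** 1) A finite set $C\subseteq\mathbf K$ is *good* when every $t\in[C]^3$ converges to a subset of $C$, and $C$ includes no free set. So $(C,f\restriction[C]^3)$ is a skeleton.

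2) A *good tuple* is an enumeration of a good set without repetitions. The empty tuple is good.

3) We say $n$ *settles* the good set $C$ when $n$ separates $C$ and $F_m(t)=f(t)(m)$ for all $m\ge n$ and $t\in[C]^3$. Every large enough $n$ does.

**1.8 Claim.** 1) Assume

- (a) $C,C'$ are good sets, both settled by $n$;
- (b) $\sigma:C\to C'$ is an isomorphism of skeletons;
- (c) $\sigma(x)(n)=x(n)$ for all $x\in C$.

Then $\sigma$ is the restriction of some $\gamma\in\Gamma$.

2) The good tuples form countably many $\Gamma$-orbits.

*Proof.* 1) Let $g_m$ be the identity for $m\le n$. Suppose $m\ge n$ and $g=g_m$ has been chosen with $g(x(m))=\sigma(x)(m)$ for $x\in C$. For $y\in\mathbf K$ write $y(m+1)=(y(m),\chi^y)$. For $x\in C$ put
$$c_{x(m)}=\chi^x+g^{-1}\chi^{\sigma(x)} .$$
This is unambiguous, as $m$ separates $C$.

$(*)$ The equation in $\circledast$ holds whenever $s\subseteq C(m)$.

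[Why? We have $s=t(m)$ for some $t\in[C]^3$. The sum is then $F_m(t)+g^{-1}[F_m(\sigma[t])]$. By (a) and (b), $F_m(t)=f(t)(m)$ and $F_m(\sigma[t])=(\sigma[f(t)])(m)=g[f(t)(m)]$. So the two terms cancel.]

If $s\nsubseteq C(m)$, then some $c_d(s)$ with $d\in s$ is still undefined. So we can define the remaining $c_d$ to make $\circledast$ hold. Let $g_{m+1}=g^+$ be as in 1.6. It sends $x(m+1)$ to $\sigma(x)(m+1)$ for $x\in C$, and the induction continues.

2) By part (1), the orbit of a good tuple $\bar x$ is determined by finitely much data: a number $n$ settling it, the tuple $\bar x(n)$, and the skeleton induced on the set of indices. $\square_{1.8}$

## §2 The sentence

We make $\mathbf K$ into a structure which sees only what $\Gamma$ preserves. The sentence will describe the limit of the good sets.

**2.1 Definition.** The vocabulary $\tau$ has a $k$-place predicate $R_O$ for each $n<\omega$, $k\ge1$ and $\Gamma$-orbit $O\subseteq(D_n)^k$. In $\mathbf K$, the formula $R_O(\bar x)$ holds iff $\bar x(n)\in O$. Subsets of $\mathbf K$ are regarded as substructures. Note that $\tau$ is countable.

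**2.2 Claim.** 1) Every isomorphism between subsets of $\mathbf K$ is the restriction of a member of $\Gamma$. In particular, two tuples have the same quantifier free type iff they lie in the same orbit.

2) If every finite substructure of a $\tau$-structure $M$ embeds into $\mathbf K$, then so does $M$.

*Proof.* 1) Let $\sigma$ be the isomorphism. For a finite tuple $\bar x$ from its domain and $n<\omega$, the set of $\gamma\in\Gamma$ with $(\gamma\bar x)(n)=\sigma(\bar x)(n)$ is compact and non-empty. These sets have the finite intersection property, and any $\gamma$ in their intersection extends $\sigma$.

2) For finite $A\subseteq M$, the embeddings of $A$ into $\mathbf K$ form a single $\Gamma$-orbit in $\mathbf K^A$, by part (1). Hence the set of $j\in\mathbf K^M$ whose restriction to $A$ is an embedding is compact and non-empty. Intersect these sets over all $A$. $\square_{2.2}$

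**2.3 Definition.** For a good tuple $\bar a$ let $\theta_{\bar a}(\bar x)$ be the conjunction of its quantifier free type. By 1.8(2) there are only countably many such formulas. Let $\varphi$ be the conjunction of the following sentences.

- (a) For each $k$: any $k$ elements occur in some tuple satisfying one of the $\theta_{\bar a}$.
- (b) Whenever $\bar a$ and $\bar a^\frown\bar b$ are good tuples:
$$\forall\bar x\,\bigl(\theta_{\bar a}(\bar x)\to\exists\bar y\;\theta_{\bar a^\frown\bar b}(\bar x,\bar y)\bigr).$$

**2.4 Claim.** 1) Definition 2.3 gives the same sentence in every forcing extension.

2) Any two models of $\varphi$ are $L_{\infty,\omega}$-equivalent.

3) Every model of $\varphi$ is isomorphic to a subset of $\mathbf K$.

4) If $N\subseteq\mathbf K$ is a model of $\varphi$, then $N$ is closed under $f$ and includes no free set.

*Proof.* 1) By 1.6, with every $c_d$ constantly $\emptyset$, each finite sequence $\langle g_0,\dots,g_n\rangle$ obeying 1.5 extends to a member of $\Gamma$. So the orbits in 2.1 are given by a finite computation. By 1.4(1), the finite data in the proof of 1.8(2) are always realized by a tuple in the ground model. So no new formula $\theta_{\bar a}$ appears in an extension.

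2) Given models $M,M'$, consider the maps $\bar c\mapsto\bar c'$ where $\bar c$ and $\bar c'$ satisfy the same $\theta_{\bar a}$. The empty map is one of them. Given such a map and $d\in M$, clause (a) gives a tuple $\bar c^\frown\bar d$ which contains $d$ and has the type of a good tuple. Its initial part $\bar c$ also has the type of a good tuple. So, by 2.2(1), clause (b) applies in $M'$ and extends the map to $\bar c^\frown\bar d$. By symmetry, we have a back-and-forth system.

3) By clause (a) and 2.2(2).

4) By clause (a) and 2.2(1), every finite subset of $N$ lies in a good subset of $N$. $\square_{2.4}$

The next claim will be applied also to points which are not yet known to lie in a given model.

**2.5 Claim.** Let $X\subseteq\mathbf K$ have cardinality $\aleph_2$ and let $w\in\mathbf K$. Assume that $t\cup\{w\}$ is not free for any $t\in[X\setminus\{w\}]^3$. Then $w\in f(t)$ for some $t\in[X]^3$.

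*Proof.* On $X'=X\setminus\{w\}$ define $g(\{x,y\})=f(\{w,x,y\})\cap X'$. By 0.6 there is a triple $t\subseteq X'$ which is free for $g$. Some member of $t\cup\{w\}$ lies in the $f$-image of the other three. By the choice of $t$, this member is $w$. $\square_{2.5}$

**2.6 Conclusion.** 1) Every model of $\varphi$ has cardinality $\le\min\{\aleph_2,2^{\aleph_0}\}$.

2) If $N\subseteq\mathbf K$ is a model of $\varphi$ and $X\subseteq N$ has cardinality $\aleph_2$, then
$$N=\bigcup\{f(t):t\in[X]^3\}.$$

3) Every model of $\varphi$ of cardinality $\aleph_2$ is maximal.

*Proof.* 1) By 2.4(3), 2.4(4) and 0.6 for $k=3$.

2) By 2.4(4) and 2.5.

3) Let $M\subseteq M'$ be models of $\varphi$ with $|M|=\aleph_2$. We may assume $M'\subseteq\mathbf K$. Part (2), applied with $X=M$ to each of them, gives $M=M'$. $\square_{2.6}$

## §3 Forcing a model in $\aleph_2$

We first add a skeleton of cardinality $\aleph_2$ by countable conditions. Then we embed it into $\mathbf K$ by finite conditions. The skeleton is added generically because §4 needs to move conditions from one place to another.

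**3.1 Hypothesis.** From now on the ground model $\mathbf V$ satisfies CH.

**3.2 Definition.** 1) Let $\Omega=\omega_2\times\omega_1$, and let $\mathrm{lev}(\nu,i)=\nu$. For $A,B\subseteq\Omega$, we write $A<B$ when $\mathrm{lev}(\alpha)<\mathrm{lev}(\beta)$ for all $\alpha\in A$ and $\beta\in B$.

2) $\mathbb S$ is the set of countable (possibly finite) skeletons $p=(A_p,h_p)$ with $A_p\subseteq\Omega$ such that
$$\beta\in h_p(t)\ \Rightarrow\ \mathrm{lev}(\beta)\le\max\mathrm{lev}[t].$$
We let $p'\le p$ when $p'$ extends $p$.

**3.3 Claim.** Let $(A,h_A),(B,h_B)\in\mathbb S$ agree on $[A\cap B]^3$. They are compatible in each of the following cases:

- (a) $B$ is a singleton;
- (b) $B$ is finite and $A<B\setminus A$;
- (c) $A<B\setminus A$, and some isomorphism $\iota:(A,h_A)\to(B,h_B)$ is the identity on $A\cap B$.

*Proof.* Write $A$ as the union of a non-decreasing sequence of finite closed sets $A_m$. In cases (a) and (b), take $A_0\supseteq A\cap B$ and let $E_m=A_m\cup B$. In case (c), let $E_m=A_m\cup\iota[A_m]$. In all cases the $E_m$ are finite and increase to $A\cup B$. Also $E_m\cap A$ is closed in $A$, and $E_m\cap B$ is closed in $B$.

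Call $t\in[A\cup B]^3$ *new* when $t\nsubseteq A$ and $t\nsubseteq B$. Extend $h_A\cup h_B$ to $h$ by letting, for new $t$,
$$h(t)=\{\beta\in E_m:\mathrm{lev}(\beta)\le\max\mathrm{lev}[t]\},\qquad m\text{ least with }t\subseteq E_m.$$
Every $E_m$ is closed under $h$, and the demand on levels holds. It remains to check that a four element set $Z$, included neither in $A$ nor in $B$, is not free.

Let $m$ be least with $Z\subseteq E_m$, and choose $z\in Z$ lying in no earlier $E_l$.

$(*)$ There is a new triple $t\subseteq Z$ containing $z$ and a point of $Z$ of maximal level.

[Why? In case (a), take a triple containing $z$, a point of maximal level, and the point of $B$. In cases (b) and (c), a point of maximal level lies in $B\setminus A$. Take a triple containing it, $z$, and a point of $Z\setminus B$.]

The fourth point of $Z$ belongs to $h(t)$, as required. $\square_{3.3}$

**3.4 Observation.** Let $A_\xi\subseteq\Omega$ be countable for $\xi<\omega_2$. Suppose each $A_\xi$ carries some additional data which, once $A_\xi$ is enumerated, range over a fixed set of cardinality $2^{\aleph_0}$. After passing to a subsequence of length $\omega_2$, there are a set $R$ and bijections $j_\xi:A_0\to A_\xi$ such that

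- (a) $R\subseteq A_\xi$ and $R<A_\xi\setminus R<A_\eta\setminus R$ for $\xi<\eta$;
- (b) $j_\xi$ is the identity on $R$;
- (c) $\mathrm{lev}(\alpha)\le\mathrm{lev}(\beta)$ iff $\mathrm{lev}(j_\xi\alpha)\le\mathrm{lev}(j_\xi\beta)$;
- (d) $j_\xi$ carries the data on $A_0$ to the data on $A_\xi$.

*Proof.* By CH we may assume that the $A_\xi$ form a $\Delta$-system with root $R$. For each $\nu<\omega_2$ there are only $\aleph_1$ points of level $\le\nu$, so thinning again gives (a). Enumerate each $A_\xi$. By CH there are only $\aleph_1$ possibilities for the positions of the members of $R$, the comparisons of levels, and the data. Thin out once more so that these are constant. $\square_{3.4}$

**3.5 Claim.** 1) $\mathbb S$ is $\sigma$-closed, has cardinality $\aleph_2$, and satisfies the $\aleph_2$-c.c.

2) The union of a generic filter $G_{\mathbb S}$ is a skeleton $(\Omega,h)$.

3) In $\mathbf V[G_{\mathbb S}]$, let $C\subseteq u\subseteq\Omega$ be finite with $C$ closed, and let $C^+$ be any finite skeleton extending $C$. Then there is a closed $C'\subseteq\Omega$, isomorphic to $C^+$ over $C$, with $C'\cap u=C$.

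*Proof.* 1) The union of a countable chain of conditions is a condition, and $\aleph_2^{\aleph_0}=\aleph_2$. Given $\aleph_2$ conditions, apply 3.4 with the skeletons as data. By the demand on levels, $R$ is closed in each of them, so they agree on $[R]^3$. Now use 3.3(c).

2) By 3.3(a), any point of $\Omega$ can be added to a condition.

3) Given a condition $p$ with $u\subseteq A_p$, place the points of $C^+\setminus C$ on a single level above all of $A_p$. The resulting copy of $C^+$ belongs to $\mathbb S$, and it is compatible with $p$ by 3.3(b). $\square_{3.5}$

**3.6 Definition.** For a skeleton $(A,h)$, the forcing $\mathbb Q(A,h)$ consists of the triples $q=(u,n,e)$ where $u\subseteq A$ is finite and closed and $e:u\to D_n$ is one-to-one. We call $u$ the *support* and $n$ the *height* of $q$. For $m\le n$, let $e_m:u\to D_m$ be the projection of $e$.

We let $(u',n',e')\le(u,n,e)$ when

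- (a) $u\subseteq u'$, $n\le n'$ and $e'_n\restriction u=e$;
- (b) for $n\le m<n'$, the map $e'_{m+1}\restriction u$ is a lift of $e'_m\restriction u$.

We write $\mathbb Q(A)$ when $h$ is understood.

**3.7 Claim.** Let $(A,h)$ be a skeleton.

1) Every condition has extensions of arbitrarily large height whose support includes a given finite set.

2) Two conditions of the same height which agree on the intersection of their supports are compatible.

3) $\mathbb Q(A)$ has the Knaster property, hence the c.c.c.

4) If $B\subseteq A$ is closed, then $\mathbb Q(B)$ is a complete subforcing of $\mathbb Q(A)$.

*Proof.* 1) Choose a finite closed set including the support and the given set. Lift repeatedly until $D_n$ is large enough, and extend to a one-to-one map on the chosen set.

2) Let the supports be $u,u'$, and let $u''\supseteq u\cup u'$ be finite and closed. The set $u\cap u'$ is closed. So by 1.4(1) we can lift both conditions step by step, first on $u$ and then on $u'$, keeping the agreement on $u\cap u'$. Continue to a height $m$ with $|D_m|>|u''|$. In the next step use 1.4(2) to make the values on $u'\setminus u$ different from all the values on $u$. The union of the two maps is now one-to-one. Extend it to a one-to-one map from $u''$ into $D_{m+1}$.

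3) By part (2) and the $\Delta$-system lemma.

4) For $q=(u,n,e)$ let $q\restriction B=(u\cap B,\,n,\,e\restriction(u\cap B))$. If $q$ extends two members of $\mathbb Q(B)$, then so does $q\restriction B$. Now let $q'\le q\restriction B$ in $\mathbb Q(B)$. By 1.4(1), lift $q$ to the height of $q'$, following $q'$ on $u\cap B$. By part (2), the result is compatible with $q'$. $\square_{3.7}$

**3.8 Definition.** 1) $\mathbb P$ is the set of pairs $(p,q)$ with $p\in\mathbb S$ and $q\in\mathbb Q(p)$, ordered coordinatewise. It is dense in the iteration $\mathbb S*\dot{\mathbb Q}(\Omega,\dot h)$. We write a generic filter as $G=G_{\mathbb S}*G_{\mathbb Q}$.

2) For $\alpha\in\Omega$, let $x_\alpha\in\mathbf K$ be the point with $x_\alpha(n)=e(\alpha)$ whenever $(u,n,e)\in G_{\mathbb Q}$ and $\alpha\in u$. For $C\subseteq\Omega$ let $x[C]=\{x_\alpha:\alpha\in C\}$.

By 3.6 and 3.7(1), the $x_\alpha$ are well defined and pairwise distinct. Moreover,

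$$\boxtimes\qquad x[t]\text{ converges to }x[h(t)]\quad\text{for every }t\in[\Omega]^3 .$$

**3.9 Observation.** $\mathbb P$ has cardinality $\aleph_2$, satisfies the $\aleph_2$-c.c. and preserves cardinals. It forces $2^{\aleph_0}=\aleph_2$ and does not change $2^\lambda$ for $\lambda\ge\aleph_1$.

*Proof.* The first sentence follows from 3.5(1) and 3.7(3). The second step is a c.c.c. forcing of cardinality $\aleph_2$ over a model of CH, and it adds $\aleph_2$ reals. So $2^{\aleph_0}=\aleph_2$. For $\lambda\ge\aleph_1$, there are at most $(\aleph_2^{\aleph_1})^\lambda=2^\lambda$ nice names for subsets of $\lambda$. $\square_{3.9}$

**3.10 Claim.** In $\mathbf V[G]$, the set $x[\Omega]$ is a model of $\varphi$ of cardinality $\aleph_2$.

*Proof.* By $\boxtimes$, for finite $C\subseteq\Omega$ the set $x[C]$ is good iff $C$ is closed. This gives clause (a) of 2.3.

For clause (b), by 2.2(1) it suffices to prove the following. Let $C\subseteq\Omega$ be finite and closed, and let $W\subseteq\mathbf K$ be a good set including $x[C]$. Then some $\gamma\in\Gamma$ fixes $x[C]$ pointwise and maps $W$ into $x[\Omega]$.

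Let $n$ settle $W$. Identify $x_\alpha$ with $\alpha$ for $\alpha\in C$. Then $W$ gives a finite skeleton $C^+$ extending $C$, and level $n$ of $W$ gives a one-to-one map $d:C^+\to D_n$. These are finite data, so we may take them to lie in $\mathbf V$. Choose $q\in G_{\mathbb Q}$ of height $\ge n$ whose support includes $C$. As $n$ settles $x[C]$, we have:

$(*)_1$ For every $q_1\le q$, the values of $q_1$ on $C$, from level $n$ upwards, form a sequence of successive lifts starting with $d\restriction C$.

$(*)_2$ Densely many conditions below $q$ force the following for some closed copy $C'$ of $C^+$ over $C$: the set $x[C']$ is settled by $n$, and its values at level $n$ are given by $d$.

[Why? Let $q_1\le q$ have support $u_1$ and height $n_1$. By 3.5(3), choose $C'$ with $C'\cap u_1=C$. Transfer $d$ to $C'$. By $(*)_1$ and 1.4(1), lift it step by step to height $n_1$, following $q_1$ on $C$. This gives a condition with support $C'$, which is compatible with $q_1$ by 3.7(2). Any common extension is as required.]

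By genericity there is such a $C'$ in $\mathbf V[G]$. Now 1.8(1), applied to the natural map from $W$ onto $x[C']$, gives $\gamma$. $\square_{3.10}$

## §4 The structure side: few models

We first observe that reals are read from countably many of the $x_\alpha$, and that what a condition forces about its own coordinates does not depend on where they are placed.

**4.1 Claim.** Suppose $r\in\mathbb P$ forces $\dot w\in\mathbf K$. Then there are $(p,q)\le r$ and a Borel function $\Psi:\mathbf K^{A_p}\to\mathbf K$ in $\mathbf V$ such that
$$(p,q)\Vdash\ \dot w=\Psi(\langle\dot x_\alpha:\alpha\in A_p\rangle).$$

*Proof.* Let $r=(p_0,q)$, and let $G_{\mathbb S}$ contain $p_0$. In $\mathbf V[G_{\mathbb S}]$ choose, for each $n$, a maximal antichain below $q$ of conditions deciding $\dot w(n)$. These antichains are countable. As $\mathbb S$ is $\sigma$-closed, the sequence of antichains, together with the values decided, belongs to $\mathbf V$. Choose $p\le p_0$ in $G_{\mathbb S}$ forcing that this sequence is as described, with $A_p$ including all the supports involved.

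$(*)$ A condition $(u,n,e)$ belongs to $G_{\mathbb Q}$ iff $x_\alpha(n)=e(\alpha)$ for all $\alpha\in u$, and $F_m(x[t])=(x[h(t)])(m)$ for all $m\ge n$ and $t\in[u]^3$.

[Why? The implication from left to right is clear. If the right side holds, then any member of $G_{\mathbb Q}$ of height $\ge n$ whose support includes $u$ extends $(u,n,e)$.]

For $u\subseteq A_p$, the right side of $(*)$ is a Borel property of $\langle x_\alpha:\alpha\in A_p\rangle$, since $p$ decides $h$ on $A_p$. Let the $n$-th coordinate of $\Psi$ be the value attached to the unique member of the $n$-th antichain having this property. Where this does not define a point of $\mathbf K$, give $\Psi$ a fixed default value. $\square_{4.1}$

**4.2 Claim.** Let $r=(p,q)\in\mathbb P$. Let $\pi:A_p\to\Omega$ be one-to-one and *monotone*, meaning that
$$\mathrm{lev}(\alpha)\le\mathrm{lev}(\beta)\ \Rightarrow\ \mathrm{lev}(\pi\alpha)\le\mathrm{lev}(\pi\beta).$$
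Then the copy $\pi r$ of $r$ belongs to $\mathbb P$. Moreover, for every Borel set $\mathcal B\subseteq\mathbf K^{A_p}$ in $\mathbf V$,
$$r\Vdash\langle\dot x_\alpha:\alpha\in A_p\rangle\in\mathcal B\quad\text{iff}\quad\pi r\Vdash\langle\dot x_{\pi\alpha}:\alpha\in A_p\rangle\in\mathcal B .$$

*Proof.* Monotonicity preserves the demand on levels in 3.2(2), so $\pi r\in\mathbb P$.

If $p\in G_{\mathbb S}$, then $A_p$ is closed in $(\Omega,h)$. By 3.7(4), the filter $G_{\mathbb Q}\cap\mathbb Q(p)$ is then $\mathbb Q(p)$-generic over $\mathbf V$. Consider the statement

$(*)$ $q$ forces, in $\mathbb Q(p)$ over $\mathbf V$, that the generic sequence of points lies in $\mathcal B$.

By absoluteness of Borel sets, $(*)$ implies the left side of the equivalence. If $(*)$ fails, then some $q'\le q$ in $\mathbb Q(p)$ forces the opposite, and $(p,q')$ shows that the left side fails. So the left side is equivalent to $(*)$.

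In the same way, the right side is equivalent to the copy of $(*)$ under $\pi$. But $\pi$ induces an isomorphism from $\mathbb Q(p)$ onto $\mathbb Q(\pi p)$. $\square_{4.2}$

**4.3 Definition.** 1) A *template* is a triple $\mathbf t=(r,\Psi,R)\in\mathbf V$ such that

- (a) $r=(p,q)\in\mathbb P$;
- (b) $\Psi:\mathbf K^{A_p}\to\mathbf K$ is Borel;
- (c) $R\subseteq A_p$ and $R<A_p\setminus R$.

By CH there are $\aleph_2$ templates.

2) A *placement* of $\mathbf t$ is a one-to-one map $j:A_p\to\Omega$ in $\mathbf V$ which is the identity on $R$ and satisfies
$$\mathrm{lev}(\alpha)\le\mathrm{lev}(\beta)\ \Leftrightarrow\ \mathrm{lev}(j\alpha)\le\mathrm{lev}(j\beta).$$
We let $M(j)=j[A_p\setminus R]$, so $R<M(j)$. We let $\dot w_j$ be the name for $\Psi(\langle x_{j\alpha}:\alpha\in A_p\rangle)$.

3) In $\mathbf V[G]$ let
$$X_{\mathbf t}=\{w_j: j\text{ is a placement of }\mathbf t\text{ and }jr\in G\}.$$

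The set $X_{\mathbf t}$ uses all the placements which the generic filter accepts. It depends only on $\mathbf t$ and $G$.

**4.4 Main Claim.** In $\mathbf V[G]$, let $N\subseteq\mathbf K$ be a model of $\varphi$ of cardinality $\aleph_2$. Then for some template $\mathbf t$ we have $X_{\mathbf t}\subseteq N$ and $|X_{\mathbf t}|=\aleph_2$.

*Proof.* Let $r_*$ force that $\dot N\subseteq\mathbf K$ is a model of $\varphi$ and that $\dot y_\xi$, for $\xi<\omega_2$, are distinct members of $\dot N$. It suffices to find a template and an extension of $r_*$ forcing the conclusion for that template.

For each $\xi$, use 4.1 to choose $r_\xi\le r_*$ and a Borel function reading $\dot y_\xi$ from the coordinates of $r_\xi$. Apply 3.4, with the conditions and the Borel functions as data. After thinning out and renumbering, we obtain a template $\mathbf t=(r,\Psi,R)$ and placements $j_\xi$ of it such that

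$(*)_1$ $\ r_\xi=j_\xi r$ and $r_\xi\Vdash\dot y_\xi=\dot w_{j_\xi}$ for every $\xi$, and $M(j_\xi)<M(j_\eta)$ for $\xi<\eta$.

The main step transfers the absence of free sets from these placements to arbitrary ones.

$(*)_2$ Let $k_0,\dots,k_3$ be any placements of $\mathbf t$ with $M(k_i)<M(k_l)$ for $i<l$. Let $s\in\mathbb P$ extend all four conditions $k_ir$. Then $s$ forces that $\dot w_{k_0},\dots,\dot w_{k_3}$ are distinct and do not form a free set.

[Why? Let $A$ be the universe of the skeleton of $s$, and let
$$Z=R\cup M(k_0)\cup\dots\cup M(k_3)\subseteq A.$$
Define $\pi$ on $Z$ by $\pi\circ k_i=j_i$ for $i<4$. This is well defined and one-to-one. It is monotone on the range of each $k_i$ by the definition of a placement. It is monotone on all of $Z$, because the sets $M(k_i)$ and the sets $M(j_i)$ both increase with $i$.

For $\alpha\in A$ let
$$\nu(\alpha)=\sup\{\mathrm{lev}(\pi\beta):\beta\in Z,\ \mathrm{lev}(\beta)\le\mathrm{lev}(\alpha)\}<\omega_2 ,$$
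with $\sup\emptyset=0$. Then $\nu(\alpha)$ is a non-decreasing function of $\mathrm{lev}(\alpha)$, and $\nu(\alpha)=\mathrm{lev}(\pi\alpha)$ for $\alpha\in Z$. Each level of $\Omega$ is uncountable and $A$ is countable. So $\pi$ extends to a one-to-one map on $A$ with $\mathrm{lev}(\pi\alpha)=\nu(\alpha)$ throughout, and this extension is monotone.

Now $\pi s\in\mathbb P$ and $\pi s\le j_ir=r_i$ for $i<4$. Hence $\pi s$ forces that $\dot w_{j_0},\dots,\dot w_{j_3}$ are four distinct members of $\dot N$. By 2.4(4), it forces that they do not form a free set. By 1.2(2), being distinct and not free is a Borel property of the sequence $\langle x_{\pi\alpha}:\alpha\in A\rangle$, and this property does not mention $\dot N$. So 4.2 gives the assertion for $s$.]

$(*)_3$ Some $r_{**}\le r_*$ forces that the set $\dot J=\{\xi:r_\xi\in\dot G\}$ has cardinality $\aleph_2$.

[Why? Otherwise $r_*$ forces that $\dot J$ is bounded. By the $\aleph_2$-c.c., it then forces $\dot J\subseteq\xi$ for a fixed $\xi<\omega_2$. But $r_\xi\le r_*$ forces $\xi\in\dot J$.]

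Let $G$ contain $r_{**}$, and work in $\mathbf V[G]$. The points $y_\xi=w_{j_\xi}$, for $\xi\in J$, are $\aleph_2$ distinct members of $N\cap X_{\mathbf t}$. It remains to prove $X_{\mathbf t}\subseteq N$.

Let $j$ be any placement with $jr\in G$, and put
$$Y=\{y_\xi:\xi\in J,\ M(j)<M(j_\xi)\}\subseteq N.$$
As $M(j)$ is countable, $|Y|=\aleph_2$. For any three members $y_\xi,y_\eta,y_\zeta$ of $Y$, the conditions $jr,r_\xi,r_\eta,r_\zeta$ have a common extension in $G$. So by $(*)_2$ the set $\{w_j,y_\xi,y_\eta,y_\zeta\}$ is not free. By 2.5, $w_j\in f(t)$ for some $t\in[Y]^3$. As $N$ is closed under $f$, we get $w_j\in N$. $\square_{4.4}$

**4.5 Proof of 0.3(1), (2).** Part (1) is 2.6.

In $\mathbf V[G]$, cardinal arithmetic is as stated by 3.9, and $I(\aleph_2,\varphi)\ge1$ by 3.10. By 2.4(3), every model of cardinality $\aleph_2$ is isomorphic to some $N\subseteq\mathbf K$. By 4.4 and 2.6(2), there is a template $\mathbf t$ with
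$$N=\bigcup\{f(t):t\in[X_{\mathbf t}]^3\}.$$
There are only $\aleph_2$ templates, so $I(\aleph_2,\varphi)\le\aleph_2$.

Finally, $\varphi$ is complete in ZFC. It has a model in a forcing extension: first force CH, and then use 3.10 and 2.4(1). So it has a countable model there. Having a countable model is a $\Sigma^1_1$ property, so $\varphi$ has a model in the ground model. Now use 2.4(2). $\square_{4.5}$

## §5 The non-structure side

The bound in §4 depends on the extension. If the same skeleton is embedded many times independently, then $\varphi$ still characterizes $\aleph_2$, but it has the maximal number of models there.

**5.1 Claim.** In $\mathbf V[G_{\mathbb S}]$ let $\lambda=2^{\aleph_2}$, and let $\mathbb R$ be the finite support product of $\lambda$ copies of $\mathbb Q(\Omega,h)$. Then $\mathbb R$ is c.c.c. and forces $I(\aleph_2,\varphi)=2^{\aleph_2}$.

*Proof.* By 3.7(3), $\mathbb R$ is c.c.c. As $\lambda^{\aleph_2}=\lambda$, it forces $2^{\aleph_2}=\lambda$. Let $N_i=\{x^i_\alpha:\alpha\in\Omega\}$ be the set added by the $i$-th factor. By 3.10 it is a model of $\varphi$. We show that $N_i\not\cong N_k$ for $i\ne k$.

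Otherwise, by 2.2(1), some condition forces $\dot\gamma[\dot N_i]=\dot N_k$, where $\dot\gamma$ is a name for a member of $\Gamma$. By the c.c.c., we may assume that $\dot\gamma$ involves only countably many conditions. Choose a countable closed $B\subseteq\Omega$ including the supports of their $k$-th coordinates. Let $\mathbb R'$ be the product with its $k$-th factor replaced by $\mathbb Q(B)$. By 3.7(4), this is a complete subforcing of $\mathbb R$. Both $\dot\gamma$ and all the $\dot x^i_\beta$ are $\mathbb R'$-names.

Fix $\alpha\in\Omega\setminus B$. Choose $\beta$ and a condition $\bar q$ forcing $\dot\gamma(\dot x^i_\beta)=\dot x^k_\alpha$. We may assume that $q_k=(u,n,e)$ satisfies $\alpha\in u$ and $|D_n|>|u|$. Replace $q_k$ by $q_k\restriction B$, and extend in $\mathbb R'$ to a condition $\bar q'$ such that $q'_k$ has height $>n$ and
$$\bar q'\Vdash\dot\gamma(\dot x^i_\beta)(n+1)=d$$
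for some $d\in D_{n+1}$.

Lift $q_k$ to the height of $q'_k$, following $q'_k$ on $u\cap B$. By 1.4(2), in the first step we can give $\alpha$ a value different from $d$. By 3.7(2), the result is compatible with $q'_k$. So some common extension of $\bar q$ and $\bar q'$ forces $\dot x^k_\alpha(n+1)\ne d$, a contradiction. $\square_{5.1}$

**5.2 Discussion.** Three questions are not settled here.

1) Under CH our sentence has no model in $\aleph_2$. Does 0.2 have a positive answer in ZFC, or consistently with GCH?

2) The proof gives the bound $\aleph_2$ on the number of models. Can a complete sentence be categorical in an uncountable cardinal which it characterizes?

3) The amalgamation in 3.3 uses the countability of the conditions. Does the analogue of 0.3(2) hold for $\aleph_n$, $n\ge3$?
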